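\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbf V}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \emph{#2.}\ }

\title{\Large\bf Sharp Thresholds for Tight Hamiltonian Cycles\\ in Uniformly Dense $k$-Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine sharp minimum degree conditions for tight Hamiltonian cycles in uniformly dense $k$-graphs of every uniformity, with density measured on layouts of $(k-2)$-sets.
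For every $k\ge4$ and every density $d>1/k$ we find the asymptotic codegree threshold.
It equals $n/k$, the value suggested by Chen, Han and Liu, up to a critical density $p_k\sim(\ln k)/k$. There it drops to $q^{k-1}n$, where $q<1/2$ solves $q^k+(1-q)^k=d$.
For all $1\le j\le k-2$ we determine the $j$-degree threshold above a second critical density $d_k$. In particular, density $d$ and normalized minimum degree $d-o(1)$ force a tight Hamiltonian cycle exactly when $d>d_k$.
Finally, we prove for all $k$ that localized codegree density above $2^{1-k}$ forces a tight Hamiltonian cycle under any positive normalized minimum degree, as proposed by Ara\'ujo, Piga and Schacht.
\end{abstract}

\section{Introduction}

Much of extremal hypergraph theory is modeled on Dirac's theorem~\cite{Dirac} that minimum degree $n/2$ makes an $n$-vertex graph Hamiltonian.
A \emph{tight Hamiltonian cycle} in a $k$-uniform hypergraph, or $k$-graph, is a cyclic ordering of all vertices in which any $k$ consecutive vertices form an edge.
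Let $\delta_j(H)$ be the least number of edges of $H$ containing a set of $j$ vertices, so that $\delta_{k-1}(H)$ is the \emph{minimum codegree}.
R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} proved that the codegree threshold for tight Hamiltonian cycles is $n/2+o(n)$ for every $k$.
For vertex degrees, constructions of Han and Zhao~\cite{HZ} show that the normalized threshold is at least $1-O(k^{-1/2})$.

Lenz, Mubayi and Mycroft~\cite{LMM} began to study how far such thresholds fall when the edges are evenly spread.
Let $\A$ be a family of proper subsets of $[k]$. An \emph{$\A$-layout} on $V$ is a set
\[
 L=\{x\in V^k: x_A\in G_A\text{ for all }A\in\A\},\qquad\text{where }G_A\subseteq V^A .
\]
Write $\vec E(H)\subseteq V^k$ for the set of ordered edges of $H$.
An $n$-vertex $k$-graph $H$ is \emph{$(\rho,d,\A)$-dense} if
\[
 |\vec E(H)\cap L|\ge d|L|-\rho n^k\qquad\text{for every $\A$-layout }L.
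\]
For $\A_0=\binom{[k]}{k-2}$ we simply say \emph{$(\rho,d)$-dense}. When $k=3$ this is the usual uniform density on triples of vertex sets.
Let $h_j(k,d)$ be the infimum of all $\delta$ for which there is $\rho>0$ such that every sufficiently large $(\rho,d)$-dense $k$-graph with $\delta_j(H)\ge\delta\binom{n-j}{k-j}$ has a tight Hamiltonian cycle.

The case $k=3$ is now well understood.
Earlier results under stronger density notions are due to Aigner-Horev and Levy~\cite{AHL}, Gan and Han~\cite{GH}, and Ara\'ujo, Piga and Schacht~\cite{APS}.
Chen, Han and Liu~\cite{CHL} proved that $h_2(3,d)\le1/3$ for all $d>0$ and that the constant is optimal.
Shu~\cite{Shu} determined $h_2(3,d)$ for all $d$, and Lin, Wang and Zhou~\cite{LWZ} determined $h_1(3,d)$ for $d>1/3$.
For larger $k$, Chen, Han and Liu proposed $(k-2)$-layout density as the right assumption and $n/k$ as the likely codegree threshold. They identified a higher-dimensional dominant-color argument as the missing ingredient.

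We give such an argument for all densities above $1/k$, and it yields exact thresholds.
Define $q=q(d)$, for $2^{1-k}<d<1$, and the constants $p_k$ and $d_k$ as the solutions in $(0,1/2)$ of
\[
 q^k+(1-q)^k=d,\qquad (1-p_k)^k=p_k,\qquad d_k^k+(1-d_k)^k=d_k .
\]
Then $p_k<d_k$, and both are $(1+o(1))(\ln k)/k$.
Also $d_3=1/3$, $p_k>1/k$ for $k\ge4$, and $q<d$ if and only if $d>d_k$.

\begin{theorem}\label{thm:codegree}
For every $k\ge4$ and $1/k<d<1$,
\[
 h_{k-1}(k,d)=\begin{cases}1/k&\text{if } d\le p_k,\\ q^{k-1}&\text{if } d>p_k.\end{cases}
\]
\end{theorem}

Thus density and normalized codegree above $1/k$ always force a tight Hamiltonian cycle, and the codegree bound is optimal precisely up to density $p_k$.
The drop at $p_k$ is large. For $k=4$ the threshold falls from $1/4$ to about $0.022$ at $p_4\approx0.2755$.

Our second result covers every other type of degree. Its case $k=3$ is the theorem of Lin, Wang and Zhou.

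\begin{theorem}\label{thm:degree}
Let $k\ge3$ and $1\le j\le k-2$. Then $h_j(k,d)=q$ for $d_k<d<1$, and $h_j(k,d)\ge d_k$ for $0<d\le d_k$.
\end{theorem}

In particular, uniform density $d$ together with $\delta_1(H)\ge(d-o(1))\binom{n-1}{k-1}$ forces a tight Hamiltonian cycle if and only if $d>d_k$.
This critical value tends to $0$ with $k$, while the unrestricted vertex-degree threshold tends to $1$.

The method also applies to the \emph{localized codegree} condition, given by $\A_1=\A_0\cup\{[k-1]\}$.
Ara\'ujo, Piga and Schacht proved part (i) of the next theorem for $k=3$. They showed that $2^{1-k}$ cannot be lowered for any $k$, and suggested that the statement holds in general~\cite[Section~8]{APS}.

\begin{theorem}\label{thm:local}
For every $k\ge3$ and $d,\alpha>0$ there is $\rho>0$ such that a sufficiently large $(\rho,d,\A_1)$-dense $k$-graph $H$ on $n$ vertices has a tight Hamiltonian cycle in each of the following cases:
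\begin{enumerate}[label=\rm(\roman*),nosep]
\item $d>2^{1-k}$ and $\delta_1(H)\ge\alpha n^{k-1}$;
\item $\delta_{k-1}(H)\ge\bigl(\frac1{k+1}+\alpha\bigr)n$.
\end{enumerate}
\end{theorem}

For $k=3$ the constant in (ii) is optimal by~\cite[Example~1.2]{APS}.

Section~\ref{sec:pre} contains the finite tools, and Section~\ref{sec:limit} reduces Hamiltonicity to a statement about limit objects.
Section~\ref{sec:dominant} finds the dominant component and proves the upper bound in Theorem~\ref{thm:degree}.
Sections~\ref{sec:codegree} and~\ref{sec:local} do the same for Theorems~\ref{thm:codegree} and~\ref{thm:local}.
The lower bounds are in Section~\ref{sec:lower}, and Section~\ref{sec:remarks} discusses what remains open.

\subsection*{Proof sketch of Theorem~\ref{thm:codegree}}

As in~\cite{LWZ,Shu}, we use the Hamilton frameworks of Lang and Sanhueza-Matamala~\cite{LS} and label each $(k-1)$-set by its tight component. The structural analysis has four steps.

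\step{1}{Independent faces}
We refine components into classes of ordered edges, called strands, and pass to an ultraproduct.
Conditionally on all information about $(k-2)$-sets, the strands on the $k$ faces of a $k$-tuple are independent, and they agree with probability at least $d$.
So each $k$-tuple has a dominant strand.

\step{2}{A symmetric strand}
We find a positive measure of faces all of whose extensions have the same dominant strand.
This strand is invariant under all permutations, which gives aperiodicity. We call it blue, and all other strands red.

\step{3}{Two vertices force blue}
Among the $k$-subsets of a $(k+1)$-set, at most one differs in color from the rest.
A sensitivity argument then produces pairs of vertices such that almost every $k$-set containing the pair is blue. It follows that blue is present everywhere.

\step{4}{Removing red}
The codegree condition shows that almost every face containing such a pair lies in the blue component.
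Since $k-2\ge2$, every vertex, however atypical, has many edges through these faces. Hence the blue component is spanning, and it has a perfect fractional matching.

\section{Preliminaries}\label{sec:pre}

Throughout, $k\ge3$, and $|G|$ is the number of vertices of $G$.
The \emph{face} $x_{-u}\in V^{k-1}$ of $x\in V^k$ is obtained by deleting coordinate $u$.
When order is irrelevant we treat tuples as sets and write $S+v$ and $S-v$.
We use McDiarmid's inequality~\cite{McD}: a function of independent variables that changes by at most $c_i$ with the $i$th variable deviates from its mean by $t$ or more with probability at most $2\exp(-2t^2/\sum c_i^2)$.

\subsection{Components and strands}

Two edges are in the same \emph{tight component} if they are joined by a sequence of edges in which consecutive members share $k-1$ vertices.
The \emph{shadow} $\partial C\subseteq V^{k-1}$ of a component $C$ is the set of faces of its ordered edges.
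Distinct components have disjoint shadows, and an edge with a face in $\partial C$ belongs to $C$.

Join two ordered edges if they differ in exactly one coordinate, and call the connected classes \emph{strands}. A similar device appears in the work of Sankar~\cite{Sankar}.
A strand contains an ordering of every edge of its tight component.
Hence the strands of a component form one orbit under the action of $S_k$ on coordinates.
A strand is \emph{symmetric} if every permutation fixes it. It is then the only strand of its component.

If $x_{-u}$ lies in an edge, let $\chi_u(x)$ be the strand of the ordered edges that agree with $x$ outside coordinate $u$.
It depends only on $x_{-u}$, and $\chi_{\sigma(u)}(\sigma x)=\sigma\chi_u(x)$ for $\sigma\in S_k$.
If $x$ is an ordered edge, then $\chi_1(x)=\dots=\chi_k(x)$.

A \emph{closed walk} is a cyclic sequence of vertices, with repetitions allowed, in which any $k$ consecutive terms form an edge.

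\begin{lemma}\label{lem:walk}
A component with a symmetric strand contains a closed walk of length $1$ modulo $k$.
\end{lemma}

\begin{proof}
Take ordered edges $e_0=(x_1,\dots,x_k),e_1,\dots,e_t=(x_k,x_1,\dots,x_{k-1})$ in the strand, with consecutive ones differing in one coordinate.
Any $k$ consecutive terms of the concatenation $e_ie_{i+1}$ form the vertex set of $e_i$ or of $e_{i+1}$.
So $e_0e_1\cdots e_tx_k$ is a closed walk of length $k(t+1)+1$.
\end{proof}

\subsection{Hamilton frameworks}

A \emph{perfect fractional matching} is a nonnegative weighting of the edges with total weight $1$ at every vertex.

\begin{defn}[\cite{LS}]
A \emph{Hamilton framework} for a family $\mathcal P$ of $s$-vertex $k$-graphs assigns to each $G\in\mathcal P$ a subgraph $F(G)$ such that
\begin{enumerate}[label=\rm(F\arabic*),nosep]
\item $F(G)$ is a tight component containing all $s$ vertices;
\item $F(G)$ has a perfect fractional matching;
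\item $F(G)$ contains a closed walk of length $1$ modulo $k$;
\item $F(G)\cup F(G')$ is tightly connected whenever $G,G'\in\mathcal P$ arise from one $(s+1)$-vertex $k$-graph by deleting distinct vertices.
\end{enumerate}
\end{defn}

The following special case of the hypergraph bandwidth theorem is the only embedding result we use.

\begin{theorem}[Lang and Sanhueza-Matamala {\cite[Theorem~3.5]{LS}}]\label{thm:LS}
Let $\mathcal P$ be a family of $s$-vertex $k$-graphs with a Hamilton framework, and let $n$ be sufficiently large in terms of $k$ and $s$.
Let $H$ be an $n$-vertex $k$-graph. Suppose that, for every $2k$-set $R$, at least a $1-1/s^2$ proportion of the $s$-sets $S\supseteq R$ satisfy $H[S]\in\mathcal P$.
Then $H$ has a tight Hamiltonian cycle.
\end{theorem}

\subsection{Inheritance}

Fix $\A\in\{\A_0,\A_1\}$, $j\in[k-1]$ and $d,\delta>0$.
Let $\G(\rho)$ be the class of $(\rho,d,\A)$-dense $k$-graphs $G$ with $\delta_j(G)\ge(\delta-\rho)\binom{|G|-j}{k-j}$.

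\begin{lemma}\label{lem:inherit}
For every $\rho'>0$ there is $\rho>0$ such that the following holds for all large $s$ and all $n$ large in terms of $s$.
If $H\in\G(\rho)$ has $n$ vertices and $R$ is a $2k$-set, then at least a $1-1/s^2$ proportion of the $s$-sets containing $R$ induce members of $\G(\rho')$.
\end{lemma}

\begin{proof}
We use the doubling construction from the theory of quasirandom hypergraphs~\cite{ACHPS,Towsner}.
Write $\A=\{A_1,\dots,A_m\}$. For $f\colon V^k\to[-1,1]$, let $\|f\|$ be the maximum of $|\E_x f(x)\prod_ig_i(x_{A_i})|$ over $[-1,1]$-valued functions $g_i$.
Let $M$ be the $k$-graph with one edge $e_\omega$ for each $\omega\in\{0,1\}^m$, whose $u$th vertex is $(u,(\omega_i)_{i:\,u\notin A_i})$.
Put $t(f)=\E_\phi\prod_\omega f(\phi(e_\omega))$, where $\phi\colon V(M)\to V$ is uniformly random. Then
\begin{equation}\label{eq:norm}
 \|f\|^{2^m}\le t(f)\le\|f\| .
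\end{equation}
For the first inequality, apply Cauchy--Schwarz $m$ times. The $i$th application conditions on the variables in positions from $A_i$, removes $g_i$, and duplicates the other variables.
For the second, fix $\phi$ outside $e_0$, and note that every other edge meets $e_0$ only in positions from a single $A_i$.

Choose $\eps>0$ with $\eps^{2^{-m}}<\rho'/4$.
The energy increment argument of Frieze and Kannan~\cite{FK} partitions $V^k$ into at most $N=N(\eps,\A)$ layouts so that the conditional expectation $g$ of $\one_{\vec E}$ satisfies $\|\one_{\vec E}-g\|\le\eps$.
(If this fails, it fails for $\pm1$-valued $g_i$, and refining by them increases $\E g^2$ by $\eps^2$.)
Applying the density condition to each part gives $\E(d-g)_+\le N\rho$. Take $\rho<\rho'/(4N)$.

Let $y_1,\dots,y_{2k}$ list $R$, and choose $y_{2k+1},\dots,y_s$ independently and uniformly.
Let $D$ be the maximum, over $\A$-layouts $L\subseteq[s]^k$, of $s^{-k}\sum_{i\in L}(d-\one_{\vec E}(y_{i_1},\dots,y_{i_k}))$.
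Then $D$ is at most the sample average of $(d-g)_+$ plus the sample norm of $\one_{\vec E}-g$. By \eqref{eq:norm} and Jensen's inequality,
\[
 \E D\le N\rho+O(1/s)+(\eps+O(1/s))^{2^{-m}}<2\rho'/3 .
\]
Changing one $y_i$ changes $D$ by at most $k/s$, so $D\le\rho'$ with probability $1-e^{-\Omega(s)}$.

Similarly, condition on any $j$ of the $y_i$ taking distinct values. Their normalized degree in the sample has mean at least $\delta-\rho-O(1/s)$, and it changes by $O(1/s)$ with each other variable.
A union bound gives the degree condition with probability $1-s^je^{-\Omega(s)}-O(s^2/n)$.
Finally, the $y_i$ are distinct with probability $1-O(s^2/n)$, and then they form a uniformly random $s$-set containing $R$.
\end{proof}

\section{Limits of uniformly dense hypergraphs}\label{sec:limit}

\subsection{Independence of faces}

Let $G_i\in\G(\rho_i)$, where $\rho_i\to0$ and $|G_i|\to\infty$.
We call the ultraproduct of such a sequence along a non-principal ultrafilter a \emph{limit}, and write $\V$ for its vertex set and $\vec E$ for its ordered edges.
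We use the following standard facts; see Elek and Szegedy~\cite{ES}.
Ultraproducts of subsets of $V(G_i)^t$ are called \emph{internal}. The ultralimit of their densities extends to a complete probability measure $\mu$ on $\V^t$.
Permutations and projections of coordinates preserve measure, and Fubini's theorem holds for every splitting of the coordinates.
We abbreviate ``almost every'' and ``almost everywhere'' to a.e.

Let $\B_0$ and $\B_1$ be the $\sigma$-algebras on $\V^k$ generated by the null sets and the internal $\A_0$-layouts and $\A_1$-layouts, respectively.
Define $\B'$ on $\V^{k-1}$ in the same way from the $\binom{[k-1]}{k-2}$-layouts, and write $\bar f=\E[f\mid\B']$.
Finite disjoint unions of internal layouts form an algebra. So when $\A=\A_i$, the density condition becomes
\begin{equation}\label{eq:density}
 \E[\one_{\vec E}\mid\B_i]\ge d\quad\text{a.e.}
\end{equation}
The link of every $z\in\V$ has measure at least $\delta$ in $\V^{k-1}$.
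If $j=k-1$, then every $(k-1)$-set forms an edge with a set of vertices of measure at least $\delta$.

\begin{lemma}\label{lem:indep}
Let $f_1,\dots,f_k$ be bounded measurable functions on $\V^{k-1}$. Then
\[
 \E\Bigl[\prod_{u\le k}f_u(x_{-u})\Bigm|\B_0\Bigr]=\prod_{u\le k}\bar f_u(x_{-u}),\qquad
 \E\Bigl[\prod_{u<k}f_u(x_{-u})\Bigm|\B_1\Bigr]=\prod_{u<k}\bar f_u(x_{-u}).
\]
If $g$ is bounded and $\B_0$-measurable, then $S\mapsto\int g(S,v)\,dv$ is $\B'$-measurable.
\end{lemma}

\begin{proof}
Multiply either product by the indicator of an internal layout of the relevant kind, and consider a factor $f_u(x_{-u})$.
For a.e.\ fixed $x_u$, each other factor depends on a proper subset of the coordinates of $x_{-u}$, and so is $\B'$-measurable.
By Fubini, replacing $f_u$ by $\bar f_u$ does not change the integral. Doing this for each $u$ proves both identities.

The first identity gives $\E[f(x_{-k})g]=\E[\bar f(x_{-k})g]$ for every bounded $f$. Hence $\int g(\cdot,v)\,dv$ equals its conditional expectation on $\B'$.
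\end{proof}

\subsection{Strands in the limit}

Components and strands of a limit are ultraproducts of components and strands of the $G_i$.
A component is \emph{large} if its shadow has positive measure. The set $\Lambda$ of strands of large components is countable.

Almost every edge lies in a large component, for the reason given in~\cite{LWZ} when $k=3$.
Indeed, by the Loomis--Whitney inequality, a component of $G_i$ with shadow density $\sigma$ has edge density at most $\sigma^{k/(k-1)}$.
So the components with $\sigma\le\eps$ have total edge density at most $\eps^{1/(k-1)}$, and there are at most $1/\eps$ other components.

For a component $C$ and a strand $\lambda\in\Lambda$, put
\[
 \pi_C=\E[\one_{\partial C}\mid\B'],\qquad a^u_\lambda=\E[\one_{\{\chi_u=\lambda\}}\mid\B_0].
\]
By Lemma~\ref{lem:indep}, $a^u_\lambda$ is a $\B'$-measurable function of $x_{-u}$. We also have $\sum_\lambda a^u_\lambda\le1$ and $a^{\sigma(u)}_{\sigma\lambda}(\sigma x)=a^u_\lambda(x)$.
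The faces of an edge all carry the same strand, so \eqref{eq:density} and Lemma~\ref{lem:indep} give
\begin{equation}\label{eq:agree}
 \sum_{\lambda\in\Lambda}\prod_{u=1}^ka^u_\lambda\ge d\quad\text{a.e.}
\end{equation}

\begin{lemma}\label{lem:codeg}
Suppose that $j=k-1$. Then $\sum_\lambda a^k_\lambda=1$ a.e., and the following hold.
\begin{enumerate}[label=\rm(\roman*),nosep]
\item For a.e.\ $S$ with $a^k_\lambda(S)>0$, we have $D_\lambda(S):=\int\prod_{u<k}a^u_\lambda(S,v)\,dv\ge\delta$.
\item If $\delta>1/(k+1)$, then some $a^k_\lambda$ equals $1$ on a set of positive measure.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $(k-1)$-set has a positive measure of extensions to an edge, and a.e.\ edge lies in a large component. This gives the first assertion.

By Lemma~\ref{lem:indep}, the set $B=\{D_\lambda<\delta\}$ belongs to $\B'$. Counting the edges of $\lambda$ with $x_{-k}\in B$ gives
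\[
 \delta\,\E[\one_Ba^k_\lambda]\le\mu\{x:x_{-k}\in B,\ \chi_1=\dots=\chi_k=\lambda\}=\E[\one_Ba^k_\lambda D_\lambda].
\]
Hence $a^k_\lambda=0$ a.e.\ on $B$, which is (i).

For (ii), let $N(S)$ count the strands with $a^k_\lambda(S)>0$.
Let $\mathcal E_0$ be the event that all of $\chi_1,\dots,\chi_k$ agree. Let $\mathcal E_u$ be the event that all except $\chi_u$ agree and $\chi_u$ is different.
These $k+1$ events are disjoint, and $\mu(\mathcal E_0)\ge\delta$. By symmetry and (i),
\[
 \mu(\mathcal E_u)=\mu(\mathcal E_k)=\sum_\lambda\E[(1-a^k_\lambda)D_\lambda]\ge\delta\,\E[N-1].
\]
So $\delta(1+k\,\E[N-1])\le1$. Thus $\E N<2$, and $N=1$ on a set of positive measure.
\end{proof}

\subsection{From limits to Hamiltonian cycles}

\begin{proposition}\label{prop:transfer}
Let $\tau>0$. Suppose that every limit has a component $C$ with the following properties.
\begin{enumerate}[label=\rm(L\arabic*),nosep]
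\item $C$ has a symmetric strand.
\item The link of every $z\in\V$ meets $\partial C$ in a set of positive measure.
\item For some $\beta>0$, $C$ has an edge in $X^{k-1}\times Y$ whenever $X,Y\subseteq\V$ are internal, $\mu(X)>0$ and $\mu(Y)\ge1-1/k-\beta$.
\item $\pi_C\ge\tau$ a.e., and $\pi_C>1-\tau$ on a set of positive measure.
\end{enumerate}
Then, for some $\rho>0$, all sufficiently large members of $\G(\rho)$ have tight Hamiltonian cycles.
\end{proposition}

\begin{proof}
The \emph{deficiency} of a component $C'$ of a finite $k$-graph $G$ is the maximum of
\[
 (\tau|L|-|L\cap\partial C'|)/|G|^{k-1}
\]
over all $\binom{[k-1]}{k-2}$-layouts $L$. Let $F(G)$ be a component of least deficiency.

In a limit, the deficiency of $C'$ has ultralimit $0$ exactly when $\pi_{C'}\ge\tau$ a.e.
By (L4), this holds for $C$, and hence for the ultraproduct $F$ of the $F(G_i)$.
Distinct components have $\pi_C+\pi_F\le1$, so the second half of (L4) forces $F=C$.
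Thus $F$ satisfies (L1)--(L4) in every limit.

We claim that, for some $\rho'>0$ and all large $s$, the map $G\mapsto F(G)$ is a Hamilton framework for the $s$-vertex members of $\G(\rho')$.
The proposition then follows from Lemma~\ref{lem:inherit} and Theorem~\ref{thm:LS}.
If the claim is false, one of (F1)--(F4) fails along a whole sequence $G_i$ as above. Take its limit.
Statements about $G_i$ below hold for all $i$ in some member of the ultrafilter. Put $n=|G_i|$.

Apply (L2) to the sequence of vertices of least degree in $F(G_i)$. This gives $\delta_1(F(G_i))\ge\gamma n^{k-1}$ for some $\gamma>0$, so (F1) holds.
Property (F3) follows from (L1) and Lemma~\ref{lem:walk}.

Suppose that (F2) fails. By Farkas' lemma, we can label the vertices by $[n]$ and give them weights $y_1\le\dots\le y_n$ of negative sum, so that each edge of $F(G_i)$ has nonnegative weight.
Fix $\eps>0$ small in terms of $k,\beta,\gamma$, and put $m=\lfloor\eps n\rfloor$.
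Some edge of $F(G_i)$ through vertex $1$ avoids the last $(k-1)m$ vertices, so $y_1+(k-1)y_{n-(k-1)m}\ge0$.
Therefore the first $m$ and the last $(k-1)m$ vertices together have nonnegative weight.

There remain $n'=n-km$ vertices. Put $\ell=n-(k-1)m-\lceil n'/k\rceil$.
Applying (L3) to $X=[m]$ and $Y=[\ell]$ gives $(k-1)y_m+y_\ell\ge0$.
The remaining vertices all have weight at least $y_m$, and at least $n'/k$ of them have weight at least $y_\ell\ge y_m$.
So their total weight is also nonnegative, a contradiction.

Finally, suppose that (F4) fails for pairs $G_i,G_i'$. Then $F(G_i)$ and $F(G_i')$ have disjoint shadows.
The two limits live on the same space up to a null set. Applying (L4) to both gives $\pi_F+\pi_{F'}>1$ on a set of positive measure, which is impossible for disjoint shadows.
\end{proof}

\section{The dominant strand}\label{sec:dominant}

In this section and the next, $\A=\A_0$ and $1/k<d<1$, and we work in a fixed limit.
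Since $(2/3)^k+(1/3)^k\le1/k$, we have $q<1/3$. Put
\[
 \tau=\min\{d,1/2\},\qquad w=(1-q)^k=d-q^k>\frac1k-3^{-k}>\frac1{k+1}.
\]

\begin{lemma}\label{lem:dominant}
For a.e.\ $x\in\V^k$ there is a unique strand $\lambda=\lambda(x)$ with $\frac1k\sum_ua^u_\lambda(x)\ge1-q$.
It satisfies $\prod_ua^u_\lambda(x)\ge w$, and $a^u_\lambda(x)\ge\tau$ for every $u$.
\end{lemma}

\begin{proof}
Let $m_\lambda=\frac1k\sum_ua^u_\lambda(x)$, so that $\sum_\lambda m_\lambda\le1$.
By \eqref{eq:agree} and the AM--GM inequality, $\sum_\lambda m_\lambda^k\ge d>2^{1-k}$.
Hence exactly one $\lambda$ has $m_\lambda>1/2$. For this strand, \eqref{eq:agree} gives
\begin{equation}\label{eq:two}
 d\le\prod_ua^u_\lambda+\prod_u(1-a^u_\lambda)\le m_\lambda^k+(1-m_\lambda)^k .
\end{equation}
So $m_\lambda\ge1-q$. The second product is then at most $q^k$, and the first is at least $w$.

Suppose that $t=a^u_\lambda<\tau$, and let $s$ be the average of $1-a^{u'}_\lambda$ over $u'\ne u$.
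Since $1-t>q$, we have $s<q$, and so $s^{k-2}\le3^{2-k}\le1/k<d$. Now \eqref{eq:two} gives
\[
 d\le t(1-s)^{k-1}+(1-t)s^{k-1}<d(1-s)+ds=d,
\]
a contradiction.
\end{proof}

We call $\lambda(x)$ the \emph{dominant strand} of $x$. By uniqueness, $\lambda(\sigma x)=\sigma\lambda(x)$.
From now on we assume that $d>p_k$, or that $j=k-1$ and $\delta>1/k$.

\begin{lemma}\label{lem:stable}
There are a symmetric strand $\lambda_0$ and a set $Z_0\subseteq\V^{k-1}$ of positive measure such that $\lambda(S,v)=\lambda_0$ for a.e.\ $(S,v)\in Z_0\times\V$.
\end{lemma}

\begin{proof}
Suppose first that some $a^k_{\lambda_0}$ exceeds $1-\tau$ on a set $Z_0$ of positive measure.
On $Z_0$ every other strand has $a^k_\lambda<\tau$ and cannot be dominant, as required.
By Lemma~\ref{lem:codeg}(ii), this case occurs if $j=k-1$ and $\delta>1/k$.

Otherwise $d>p_k$, and by symmetry $a^u_\lambda\le1-\tau$ a.e.\ for all $u$ and $\lambda$.
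Lemma~\ref{lem:dominant} then gives $\tau\le q$, so $\tau=d<1/3$.
Using $(1-d)^k<d$ and $w/d\ge1-k3^{-k}\ge8/9$, we obtain
\[
 a^k_{\lambda(x)}(x)\ge\frac{w}{(1-d)^{k-1}}>(1-d)\frac wd>\frac12 .
\]
Thus $\lambda(x)$ is determined by $x_{-k}$. As $\Lambda$ is countable, suitable $\lambda_0$ and $Z_0$ exist in this case too.

To see that $\lambda_0$ is symmetric, let $\sigma$ be the transposition of $u$ and $k$, where $u<k$.
By Cauchy--Schwarz, the set of $x$ with $x_{-k}\in Z_0$ and $(\sigma x)_{-k}\in Z_0$ has measure at least $\mu(Z_0)^2$.
For a.e.\ such $x$ we have $\lambda_0=\lambda(\sigma x)=\sigma\lambda(x)=\sigma\lambda_0$. These transpositions generate $S_k$.
\end{proof}

Let $C$ be the component of $\lambda_0$, and put $b=\pi_C$ and $r=1-b$. Then $a^u_{\lambda_0}(x)=b(x_{-u})$.
Call $x$ \emph{blue} if $\lambda(x)=\lambda_0$, and \emph{red} otherwise.
After changes on null sets, the color and the functions $b,r$ do not depend on the order of the coordinates.
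By Lemma~\ref{lem:dominant}, a.e.\ blue $x$ satisfies
\begin{equation}\label{eq:blue}
 \frac1k\sum_ub(x_{-u})\ge1-q,\qquad\prod_ub(x_{-u})\ge w,\qquad\min_ub(x_{-u})\ge\tau ,
\end{equation}
and a.e.\ red $x$ satisfies \eqref{eq:blue} with $r$ in place of $b$.

\begin{lemma}\label{lem:sens}
In a.e.\ $(k+1)$-tuple, at least $k$ of the $k+1$ subsets of size $k$ have the same color.
\end{lemma}

\begin{proof}
Suppose that there are $m\ge2$ subsets of one color and $m'\ge m$ of the other, and put $N=m+m'=k+1$.
Any two of the subsets share exactly one face. Consider the $mm'$ faces shared by subsets of different colors.
Let $t$ be the average on these faces of the function, $b$ or $r$, that belongs to the color occurring $m'$ times.
By the product bound in \eqref{eq:blue} and AM--GM,
\[
 t^m\ge w>1/N\qquad\text{and}\qquad(1-t)^{m'}\ge w>1/N .
\]
If $2^m\ge N$ this is impossible, because $t$ or $1-t$ is at most $1/2$.
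So $2^m<N$ and $t>N^{-1/m}$. It suffices to show that $m'(t+t^2/2)\ge\ln N$, since this implies $(1-t)^{m'}\le1/N$.

If $m=2$, then $N\ge5$. The function $(N-2)(N^{-1/2}+1/(2N))-\ln N$ is positive at $N=5$ and increasing from there on.
If $m\ge3$, then $N\ge2^m+1\ge3m$, so $m't\ge\frac23N^{2/3}\ge\ln N$.
\end{proof}

\begin{lemma}\label{lem:allblue}
If $d>d_k$, then a.e.\ $x\in\V^k$ is blue.
\end{lemma}

\begin{proof}
Here $q<\tau$. Suppose that exactly one $k$-subset of a $(k+1)$-tuple is red.
By \eqref{eq:blue}, it has a face with $r\ge1-q$. This face also lies in a blue subset, so it has $b\ge\tau>q$, a contradiction.
The same argument applies with the colors exchanged.
By Lemma~\ref{lem:sens}, a.e.\ $(k+1)$-tuple is therefore monochromatic.

Replacing the coordinates of a random $k$-tuple one at a time shows that the color is a.e.\ constant. It is blue by Lemma~\ref{lem:stable}.
\end{proof}

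\begin{lemma}\label{lem:space}
If $d>p_k$ and $b\ge\tau$ a.e., then $C$ satisfies \textup{(L3)}.
\end{lemma}

\begin{proof}
An edge outside $C$ has no face in $\partial C$. By Lemma~\ref{lem:indep}, such edges have conditional probability at most $\prod_ur(x_{-u})\le(1-\tau)^k<d$ given $\B_0$.
By \eqref{eq:density}, $C$ has an edge in every set of positive measure in $\B_0$. This includes $X^{k-1}\times Y$ whenever $X$ and $Y$ have positive measure.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:degree}]
Let $d>d_k$ and $\delta>q$. We check the hypotheses of Proposition~\ref{prop:transfer}.
Lemma~\ref{lem:stable} gives (L1).
By Lemma~\ref{lem:allblue} and \eqref{eq:blue}, we have $b\ge\tau$ a.e.\ and $\mu(\partial C)=\E b\ge1-q>1-\tau$.
This gives (L4), and Lemma~\ref{lem:space} gives (L3).
Every link has measure at least $\delta>q$, so (L2) holds as well.
\end{proof}

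\section{The codegree threshold}\label{sec:codegree}

We keep the notation of Section~\ref{sec:dominant}. Now $k\ge4$ and $j=k-1$, and we are in one of two cases:
\[
 \text{(A)}\quad\delta>1/k;\qquad\qquad\text{(B)}\quad d>p_k\ \text{ and }\ \delta>q^{k-1}.
\]
Red tuples may now have positive measure, and may even be the majority.

\subsection{Anchors}

For $2\le t\le k-1$, a $t$-tuple $T$ is an \emph{anchor} if $(T,y)$ is blue for a.e.\ $y\in\V^{k-t}$.
By Lemma~\ref{lem:stable}, the anchors of size $k-1$ have positive measure.
The next proof adapts two ideas about Boolean functions of low sensitivity: extension by majority~\cite{GNSTW}, and the shrinking of sensitive blocks~\cite{KK}.

\begin{lemma}\label{lem:anchor}
The anchors of size $2$ have positive measure.
\end{lemma}

\begin{proof}
Call a finite set $W$ \emph{typical} if all its $(k+1)$-subsets satisfy Lemma~\ref{lem:sens}, and all its $k$-subsets that contain an anchor are blue.
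Almost every tuple of any fixed length is typical.

\step{1}{Coloring larger sets}
In a typical set we can color all subsets $U$ with $|U|>k$ so that
\begin{equation}\label{eq:ext}
 \text{all but at most one of the sets $U-u$, $u\in U$, have the color of $U$.}
\end{equation}
For $|U|=k+1$ this is Lemma~\ref{lem:sens}.
For larger $U$, proceed by induction, and suppose that $m$ of the sets $U-u$ are blue and $m'$ are red.
If $U-u$ is blue and $U-v$ is red, then $U-u-v$ differs in color from one of them.
By \eqref{eq:ext} for the smaller sets, $mm'\le m+m'$. Since $m+m'\ge5$, we get $\min\{m,m'\}\le1$, and we give $U$ the majority color.

We will use \eqref{eq:ext} mostly in this form: if two of the sets $U-u$ have the same color, then $U$ has that color.

\step{2}{A forbidden configuration}
A typical set has no disjoint subsets $W_0,X,X'$ with $|W_0|\ge k$ such that
\begin{equation}\label{eq:bad}
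 W_0\cup X\text{ and }W_0\cup X'\text{ are red, and }U=W_0\cup X\cup X'\text{ is blue.}
\end{equation}
Otherwise choose such sets with $|X|+|X'|$ least. Both $X$ and $X'$ are nonempty, and by \eqref{eq:ext} they are not both singletons. Say $|X|\ge2$, and let $x\in X$.

The set $U-x$ is blue, or else $(W_0\cup X-x,\{x\},X')$ would be a smaller example.
Then $W_0\cup X-x$ is blue, or else $(W_0,X-x,X')$ would be a smaller example.
As this holds for every $x\in X$, the set $W_0\cup X$ is blue, a contradiction.

\step{3}{Shrinking anchors}
Suppose that, for some $3\le t\le k-1$, the anchors of size $t$ have positive measure and those of size $t-1$ do not.
Consider the triples $(T,Y,Y')$ in which $T=(c_1,\dots,c_t)$ is an anchor, $Y,Y'\in\V^{k-t+1}$, and both $(T-c_1)\cup Y$ and $(T-c_2)\cup Y'$ are red.
These triples have positive measure.
By Jensen's inequality, so do the configurations in which $c_3$ is replaced by $k$ vertices, each of which can serve as $c_3$.
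Fix a typical such configuration, and let $Q$ be the set of these $k$ vertices. Put
\[
 W_0=Q\cup\{c_4,\dots,c_t\},\qquad X=Y+c_2,\qquad X'=Y'+c_1 .
\]

By \eqref{eq:ext} and induction on $|Q'|$, the set $Q'\cup\{c_4,\dots,c_t\}\cup X$ is red for every nonempty $Q'\subseteq Q$.
So $W_0\cup X$ is red, and likewise $W_0\cup X'$ is red.
On the other hand, a set of more than $k$ vertices containing an anchor has at least two vertices outside that anchor. By \eqref{eq:ext} and induction on its size, it is blue.
Thus \eqref{eq:bad} holds, contrary to Step~2.

The lemma follows by descending from $t=k-1$.
\end{proof}

\begin{lemma}\label{lem:everywhere}
We have $b\ge\tau$ a.e.
\end{lemma}

\begin{proof}
For a.e.\ face $S$ and anchor $(c_1,c_2)$, the set $S+c_1+c_2$ has $k-1\ge2$ blue $k$-subsets containing the anchor.
By Lemma~\ref{lem:sens}, one of $S+c_1$ and $S+c_2$ is blue. So $b(S)\ge\tau$ by \eqref{eq:blue}.
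\end{proof}

\subsection{Removing red from the anchors}

Let $Z\subseteq\V^{k-1}$ be the set of anchors of size $k-1$.

\begin{lemma}\label{lem:pure}
We have $r=0$ a.e.\ on $Z$.
\end{lemma}

\begin{proof}
If $r(S)>0$, then $a^k_\lambda(S)>0$ for some $\lambda\ne\lambda_0$. Since $a^u_\lambda(x)\le r(x_{-u})$, Lemma~\ref{lem:codeg}(i) gives
\begin{equation}\label{eq:redcodeg}
 \int\prod_{u<k}r\bigl((S,v)_{-u}\bigr)\,dv\ge\delta\qquad\text{for a.e.\ $S$ with }r(S)>0 .
\end{equation}
Almost every $x$ with a face in $Z$ is blue, and so satisfies $\sum_ur(x_{-u})\le kq$.
For a.e.\ $S\in Z$, the integral in \eqref{eq:redcodeg} is therefore at most $(kq/(k-1))^{k-1}\le e\,3^{1-k}<1/k$.
This settles case (A).

In case (B), put $I(x)=\{u:x_{-u}\in Z\}$. We claim that
\begin{equation}\label{eq:pointwise}
 |I(x)|\prod_{u=1}^kr(x_{-u})\le q^{k-1}\sum_{u\in I(x)}r(x_{-u})\quad\text{a.e.}
\end{equation}
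By symmetry and \eqref{eq:redcodeg}, the left side has integral at least $k\delta\,\E[\one_Zr]$. The right side has integral $kq^{k-1}\E[\one_Zr]$.
As $\delta>q^{k-1}$, the claim implies the lemma.

The claim is trivial if $I(x)=\emptyset$. If $I(x)=[k]$, it follows from AM--GM and $\sum_ur(x_{-u})\le kq$.
It remains to consider a blue $x$ with a face $S_0\notin Z$.
If such $x$ have positive measure, then so do the red tuples. Then $d\le d_k$ by Lemma~\ref{lem:allblue}, and $\tau=d$.

Almost every $S_0\notin Z$ is a face of a positive measure of red tuples. By \eqref{eq:blue} and Lemma~\ref{lem:everywhere}, the values of $r$ on the faces of such a tuple have product at least $w$ and are each at most $1-d$.
Since $(1-d)^k<d$, we get
\[
 r(S_0)\ge\frac{w}{(1-d)^{k-1}}>\frac{w(1-d)}d,\qquad\text{that is,}\qquad b(S_0)<w+\frac{q^k}d .
\]
As $x$ is blue, each of its other faces $S$ has $b(S)b(S_0)\ge w$. Hence
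\[
 r(S)\le\frac{b(S_0)-w}{b(S_0)}\le\frac{q^k}{dw}.
\]

For $k\ge4$ we have $0.7^k+0.3^k<1/k$ and $0.3^{k-3/2}<1/(k(k+1))$. (Check $k=4$ and use induction.)
The first inequality gives $q<0.3$, and then the second gives $q^{k-3/2}<dw$.
So every face of $x$ other than $S_0$ has $r\le q^{3/2}$.
For each $u\in I(x)$, the product in \eqref{eq:pointwise} is therefore at most
$r(x_{-u})\,q^{3(k-2)/2}\le r(x_{-u})\,q^{k-1}$.
Summing over $I(x)$ proves the claim.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:codegree}]
We check the hypotheses of Proposition~\ref{prop:transfer} in cases (A) and (B).
Lemma~\ref{lem:stable} gives (L1), and Lemmas~\ref{lem:everywhere} and~\ref{lem:pure} give (L4).

Since $k-2\ge2$, Lemma~\ref{lem:anchor} shows that the set $\mathcal T$ of anchors of size $k-2$ has positive measure.
Almost every $(T,v)\in\mathcal T\times\V$ lies in $Z$. By Lemma~\ref{lem:pure}, $b=1$ a.e.\ on $Z$, so a.e.\ such $(T,v)$ lies in $\partial C$.
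Now let $z\in\V$ be arbitrary. Applying the codegree condition to the sets $T+z$ shows that the link of $z$ meets $\mathcal T\times\V$ in measure at least $\delta\mu(\mathcal T)>0$. This proves (L2).

In case (B), Lemma~\ref{lem:space} gives (L3). In case (A), take $0<\beta<\delta-1/k$.
By Lemma~\ref{lem:everywhere}, $X^{k-1}$ contains a face from $\partial C$. Its neighborhood has measure at least $\delta$ and so meets $Y$. This gives an edge of $C$ in $X^{k-1}\times Y$.
\end{proof}

\section{Localized codegree conditions}\label{sec:local}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\A=\A_1$. In case (i) take $j=1$ and $\delta=\alpha$, and in case (ii) take $j=k-1$ and $\delta=1/(k+1)+\alpha$. Consider any limit.
The function $\chi_k$ is $\B_1$-measurable, so \eqref{eq:density} and Lemma~\ref{lem:indep} give
\[
 d\le\sum_{\lambda\in\Lambda}\one_{\{\chi_k=\lambda\}}\prod_{u<k}a^u_\lambda\quad\text{a.e.}
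\]
In particular, a.e.\ face lies in the shadow of a large component.
Moreover, the $\B_0$-measurable set $\{\prod_{u<k}a^u_\lambda<d\}$ meets $\{\chi_k=\lambda\}$ in a null set. Therefore
\begin{equation}\label{eq:spread}
 a^k_\lambda>0\quad\Longrightarrow\quad\prod_{u<k}a^u_\lambda\ge d\qquad\text{a.e.}
\end{equation}

Permuting coordinates in \eqref{eq:spread} shows that, for fixed $\lambda$, the $k$ sets $\{a^u_\lambda>0\}$ coincide up to null sets.
The $u$th of them does not depend on coordinate $u$. Replacing coordinates one at a time shows that their common measure is $0$ or $1$.
It is not $0$, since $\lambda$ contains an ordering of each edge of a large component.
So $a^u_\lambda>0$ a.e., for all $u$ and all $\lambda\in\Lambda$.

Suppose that $\Lambda$ contains distinct strands $\lambda,\lambda'$. In case (i), \eqref{eq:spread} gives
\[
 d^2\le\prod_{u<k}a^u_\lambda a^u_{\lambda'}\le4^{1-k},
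\]
a contradiction. In case (ii), we have $a^k_\nu<1$ a.e.\ for every $\nu\in\Lambda$, contrary to Lemma~\ref{lem:codeg}(ii).

Hence $\Lambda$ consists of one strand, which must be symmetric. Its component $C$ contains a.e.\ edge, and $\pi_C=1$ a.e.
So (L1), (L2) and (L4) hold with $\tau=1/2$, and (L3) follows from \eqref{eq:density}.
Proposition~\ref{prop:transfer} completes the proof.
\end{proof}

\section{Lower bound constructions}\label{sec:lower}

Both constructions color the $(k-1)$-sets independently and decide whether a $k$-set is an edge from the colors of its faces.
A $k$-set is \emph{monochromatic} if all its faces have the same color.

We first record the concentration we need. Suppose that all but $O(n^{k-1})$ of the $k$-sets become edges with probability at least $d$.
Recoloring one face changes $O(n)$ edges. By McDiarmid's inequality, a given layout violates $(\rho,d)$-density with probability $e^{-\Omega(n^{k-1})}$.
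There are only $2^{O(n^{k-2})}$ layouts, so the $k$-graph is $(\rho,d)$-dense with high probability.

For the degree of a $j$-set with $j\le k-2$, there are $O(n^{k-j-1})$ variables of effect at most $n$ and $O(n^{k-j})$ of effect at most $1$.
For the codegree of a face, given its color, there are $O(n)$ variables of effect at most $1$.
So, with high probability, all these normalized degrees are within $o(1)$ of their means.

\subsection{Two incompatible vertices}

This is a biased version of the example of Ara\'ujo, Piga and Schacht~\cite{APS}, used for $k=3$ in~\cite{LWZ,Shu}.
Let $2^{1-k}<d<1$, and fix two vertices $z_1,z_2$.
Color each face avoiding both of them red with probability $q$, and blue otherwise.
Faces containing $z_1$ but not $z_2$ are red, and faces containing $z_2$ but not $z_1$ are blue.
The edges are all $k$-sets containing both $z_1$ and $z_2$, and all other monochromatic $k$-sets.

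A $k$-set avoiding $z_1$ and $z_2$ is an edge with probability $d$, so the $k$-graph is $(\rho,d)$-dense.
For $j\le k-2$, the normalized $j$-degrees are asymptotically $d$, $q$, $1-q$ or $1$.
The normalized codegrees are asymptotically $q^{k-1}$, $(1-q)^{k-1}$, $q$, $1-q$ or $1$.

Suppose that there is a tight Hamiltonian cycle. Its edges containing both $z_1$ and $z_2$ are consecutive, and there are at most $k-1$ of them.
The remaining edges are then also consecutive, so they all have the same color.
But they include a red edge through $z_1$ and a blue edge through $z_2$, a contradiction. Hence
\[
 h_{k-1}(k,d)\ge q^{k-1},\qquad h_j(k,d)\ge\min\{q,d\}\quad(1\le j\le k-2).
\]
We have $q<d$ for $d>d_k$ and $q=d$ for $d=d_k$, and $h_j(k,d)$ is non-increasing in $d$.
This completes the proof of Theorem~\ref{thm:degree}, and of Theorem~\ref{thm:codegree} for $d>p_k$.

\subsection{A space barrier}

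This extends a $3$-uniform construction from~\cite{LWZ,Shu}.
Let $k\ge4$ and $p=p_k$, and partition the vertices into $A$ and $B$ with $|A|=\lceil n/k\rceil-1$.
Faces meeting $A$ are blue. Faces inside $B$ are blue with probability $p$, and red otherwise.
The edges are the monochromatic $k$-sets, except for the blue ones inside $B$.

A $k$-set with no vertex in $A$ is an edge with probability $(1-p)^k=p$. The probability is $p$ if it has one vertex in $A$, and $1$ if it has more.
So the $k$-graph is $(\rho,p)$-dense.
A blue face forms an edge with every further vertex of $A$. A red face has normalized codegree
\[
 (1-p)^{k-1}\frac{k-1}k+o(1)=\frac p{1-p}\cdot\frac{k-1}k+o(1)>\frac1k ,
\]
because $p>1/k$. Thus the minimum codegree is at least $n/k-k$.

All edges of a tight cycle have the same color, and a red cycle avoids $A$.
Each of the $n$ edges of a blue Hamiltonian cycle would meet $A$, giving $n\le k|A|<n$.
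So there is no tight Hamiltonian cycle, and $h_{k-1}(k,d)\ge1/k$ for all $d\le p_k$.
This completes the proof of Theorem~\ref{thm:codegree}.\qed

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:codegree} does not determine the codegree threshold for $d\le1/k$. In particular, it does not decide whether $n/k$ suffices at arbitrarily small densities.
The step that depends most on the density is Lemma~\ref{lem:sens}, and for large $k$ it fails at density $((\ln k)/k)^2$.
To see this, fix a linear-sized vertex set $A$. Color a face blue with probability $0$, $(\ln k)/k$ or $1$ according as it has no vertex, one vertex or more in $A$, and take the monochromatic $k$-sets as edges.
A $(k+1)$-set with two vertices in $A$ then has two red $k$-subsets and $k-1$ blue ones.
Going further seems to require a version of Lemma~\ref{lem:anchor} for colorings of higher sensitivity.

\begin{problem}
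Is there $c>0$ such that $h_{k-1}(k,d)=1/k$ for all large $k$ and all $2^{-ck}\le d\le p_k$?
\end{problem}

The thresholds $h_j(k,d)$ for $j\le k-2$ and $d\le d_k$ are also not determined here. For $d>1/k$, the proof of Lemma~\ref{lem:sens} applies to every component, and so it strongly restricts the possible extremal examples.

\end{document}
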